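\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
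\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Est}{E_{\mathrm{st}}}
\newcommand{\tW}{\widetilde{W}}

\title[Stringy $E$-functions and non-commutative crepant resolutions]
{Stringy $E$-functions and non-commutative crepant resolutions for quasi-symmetric representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Deyn asked whether a variety with a non-commutative crepant resolution has a polynomial stringy $E$-function. We prove this for the resolutions of \v{S}penko and Van den Bergh given by windows, for every connected reductive group and every generic quasi-symmetric representation. The coefficients of the polynomial are non-negative. Along the way, we obtain a finite formula for the stringy $E$-function of the quotient of any generic unimodular representation.
\end{abstract}

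\maketitle
\tableofcontents

\section{Introduction}
For a complex variety $X$ with Gorenstein canonical singularities, the \textit{stringy $E$-function} $\Est(X)$ (Definition~\ref{def:stringy}) is a rational function in two variables $u,v$, which is computed from any log resolution. It was introduced by Batyrev \cite{Ba98} for the purposes of mirror symmetry. If $X$ has a crepant resolution, then $\Est(X)$ is the Hodge--Deligne polynomial of that resolution. A pole of $\Est(X)$ is therefore an obstruction to crepant resolutions.

Many varieties without a crepant resolution still have a \textit{non-commutative crepant resolution}, or NCCR (Definition~\ref{def:nccr}), in the sense of Van den Bergh \cite{VdB04}. De Deyn \cite{DD} raised the question whether the existence of an NCCR already forces $\Est(X)$ to be a polynomial. The evidence comes from direct calculations. Borisov and Libgober \cite{BL} found polynomials for the pfaffian varieties of skew-symmetric matrices of odd size, and De Deyn found polynomials for the cones over the Grassmannians $\mathrm{Gr}(k,n)$ with $\gcd(k,n)=1$. Both calculations use an explicit log resolution.

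The main general source of NCCRs is the work of \v{S}penko and Van den Bergh \cite{SVdB} on quotients $X=V/\!\!/G$, where $G$ is a connected reductive group and $V$ is a quasi-symmetric representation. When $G$ has enough characters, these NCCRs come from commutative orbifold resolutions \cite{HLS}. For semisimple $G$ there are no characters, and log resolutions of $X$ are rarely explicit. In this paper, we answer De Deyn's question for these quotients, with no restriction on $G$.

We begin with a formula. Let $T\subseteq G$ be a maximal torus, $\Gamma$ its cocharacter lattice, $\fa=\Gamma\otimes\R$, and $W$ the Weyl group. Let $\nu$ be the number of positive roots and $\rho$ their half sum. Let $\beta_1,\dots,\beta_n$ be the weights of $V$, and assume $\sum\beta_i=0$. Then
\[a(y)=\sum_{i}\lceil\beta_i(y)\rceil\]
is a constructible function on the compact torus $\fa/\Gamma$. Writing $\int\cdot\,d\chi$ for integration with respect to the Euler characteristic with compact supports, we put
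\begin{equation}\label{eq:theta}
\Theta(t)=\frac1{|W|}\sum_{w\in W}\frac{\det(w)}{\det(1-tw)}\int_{(\fa/\Gamma)^w}e^{2\pi i\langle\rho,\,y-wy\rangle}\,t^{a(y)}\,d\chi(y).
\end{equation}
Each integral is a finite sum of terms $\pm t^j$.

\begin{thm}[Theorem~\ref{thm:mckay}]\label{intro:mckay}
Let $V$ be a generic unimodular representation of a connected reductive group $G$, let $X=V/\!\!/G$, and let $d=\dim X$. Then
\[\Est(X)=(uv)^{d+\nu}\,\Theta(1/uv).\]
\end{thm}

This is an analogue of the McKay correspondence of Batyrev \cite{Ba99} and Denef--Loeser \cite{DL}, with $a(y)$ in the role of the age. There are earlier versions of the McKay correspondence for reductive groups. Satriano and Usatine \cite{SU} give one in terms of motivic integrals over Artin stacks. Groechenig, Wyss and Ziegler \cite{GWZ} express $p$-adic integrals on quotient spaces through cyclotomic inertia stacks. Theorem~\ref{intro:mckay} is a close relative of the latter formula, and like it, rests on studying the lifts of an integral point of $X$ to $V/G$. What we need is its finite form, in which the possible poles are visible.

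The denominators in \eqref{eq:theta} often do not cancel. Our main result says that they cancel in the presence of an NCCR of \v{S}penko--Van den Bergh type. For a $G$-module $U$, let $M(U)=(U\otimes\CC[V])^G$ be the module of covariants over $R=\CC[V]^G$.

\begin{thm}[Theorem~\ref{thm:main}]\label{intro:main}
Let $V$ be a generic quasi-symmetric representation of a connected reductive group $G$. Assume that $\End_R(M(U))$ is an NCCR of $R$, for a $G$-module $U$ which lies in an open window (Definition~\ref{def:window}). Then $\Est(V/\!\!/G)$ is a polynomial in $uv$ with non-negative integer coefficients.
\end{thm}

More precisely, we write $\Theta$ as the Euler characteristic of a complex of free modules over $\CC[\fa]^W$ (\S~\ref{sec:complex}). The support of its homology is controlled by certain lattice points on the boundary of a zonotope. Such a point produces a closed orbit with a stabilizer of rank one, and there the algebra $\End_R(M(U))$ cannot be an NCCR (\S~\ref{sec:boundary}). So the complex resolves a finite dimensional graded vector space, whose Hilbert series is $\Theta$. In \S~\ref{sec:examples} we work out pfaffian varieties, binary forms, and three exceptional groups.

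We do not settle De Deyn's question for arbitrary NCCRs. Our proof uses both the presentation of $X$ as a quotient and the form of the module $M(U)$, and we make no claim beyond the setting of Theorem~\ref{intro:main}.

\subsection*{Conventions} The ground field is $\CC$, except in \S~\ref{sec:mckay}. The group $G$ is connected, reductive and non-trivial; other reductive groups may be disconnected. Representations are finite dimensional. A point is \textit{stable} if its orbit is closed and its stabilizer is finite. The character lattice of $T$ is $\Gamma^\vee\subset\fa^*$. We put $\tW=\Gamma\rtimes W$, and $S=\Sym(\Gamma^\vee\otimes\CC)$ with its usual grading. The graded trace of an operator is denoted by $\tr_t$. Cells are relatively open, so a cell of dimension $k$ has Euler characteristic $(-1)^k$.

\section{Stringy $E$-functions and modules of covariants}\label{sec:prelim}
In this section we fix the definitions and state the results from the literature on modules of covariants that will be used.

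\subsection{General notions}
\begin{definition}[\cite{Ba98}]\label{def:stringy}
Let $X$ have Gorenstein canonical singularities. Let $f:Y\to X$ be a log resolution with $K_Y=f^*K_X+\sum_{j\in I}a_jD_j$. For $J\subseteq I$, let $D_J^\circ$ be the set of points of $Y$ which lie on $D_j$ exactly for $j\in J$. Then
\[\Est(X)=\sum_{J\subseteq I}E(D_J^\circ;u,v)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j+1}-1},\]
where $E$ is the Hodge--Deligne polynomial.
\end{definition}

\begin{definition}[\cite{VdB04}]\label{def:nccr}
An \textit{NCCR} of a normal Gorenstein domain $R$ is an algebra $\End_R(M)$, with $M\neq0$ finitely generated and reflexive, which has finite global dimension and is maximal Cohen--Macaulay (MCM) over $R$.
\end{definition}

This property passes to completions at maximal ideals. Over an NCCR, every module that is MCM over $R$ is projective (\cite[\S~4]{VdB04}, \cite[\S~2]{IW}). Moreover $\Hom_R(M,-)$ is an equivalence on reflexive modules \cite{RV}. This gives the following well-known fact.

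\begin{lemma}\label{lem:maximal}
Let $\End_R(M)$ be an NCCR and let $M'$ be reflexive. If $\Hom_R(M,M')$ is MCM, then $M'$ is a direct summand of some $M^{\oplus k}$.
\end{lemma}

\subsection{Generic representations}
Let $H$ be a reductive group and $E$ a representation. Following \cite{SVdB}, we call $E$ \textit{generic} if the set $E^\circ$ of points with closed orbit and trivial stabilizer has a complement of codimension at least two. We call $E$ \textit{unimodular} if $\det E$ is trivial. We call $E$ \textit{quasi-symmetric} if the weights lying on any one line through the origin add up to zero. The last property is inherited by restrictions to subtori.

\begin{theorem}\label{thm:covariants}
Let $E$ be a representation of a reductive group $H$.
\begin{enumerate}
\item If $E$ is generic, then the modules of covariants are reflexive, and $\Hom(M(U),M(U'))=M(\Hom(U,U'))$ \cite[\S\S~3--4]{SVdB}.
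\item Assume that $H$ is connected, and that $E$ is unimodular, has weights $\gamma_i$, and has a stable point. If $\chi$ is dominant and $\chi+2\rho_H=\sum c_i\gamma_i$ with $-1<c_i\leq0$, then the module of covariants of the irreducible representation of highest weight $\chi$ is Cohen--Macaulay \textup{(\cite{VdB91}, see also \cite[\S~4.4]{SVdB})}.
\end{enumerate}
\end{theorem}

If $V$ is a generic unimodular representation of $G$, then $V^\circ\to X^\circ=V^\circ/G$ is a $G$-torsor, and $X\setminus X^\circ$ has codimension at least two. Invariant volume forms $\omega_V$ and $\omega_G$ determine a volume form $\omega_X=\omega_V/\omega_G$ on $X^\circ$, which generates the canonical sheaf of $X$. Since $X$ has rational singularities \cite{Bo}, it is Gorenstein and canonical.

\subsection{Windows}
Let $V$ be quasi-symmetric. For $\lambda\in\fa$ put
\[\eta_V(\lambda)=\sum_{\beta_i(\lambda)>0}\beta_i(\lambda)=\frac12\sum_i|\beta_i(\lambda)|,\qquad \eta=\eta_V-\eta_{\fg}.\]
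The zonotope $Z=\sum_i[-\frac14,\frac14]\,\beta_i\subset\fa^*$ has support function $\frac12\eta_V$.

\begin{definition}\label{def:window}
A non-zero $G$-module $U$ \textit{lies in an open window} if there is $\delta\in(\fa^*)^W$ such that
\[|\langle\chi-\delta,\lambda\rangle|<\tfrac12\eta(\lambda)\]
for all weights $\chi$ of $U$ and all non-zero $\lambda\in\fa$.
\end{definition}

We recall the construction of \v{S}penko and Van den Bergh \cite[\S~1.6]{SVdB}, in the form with a translation $\delta\in(\fa^*)^W$ (see \cite{HLS} and \cite{VdB22}). Let $\cL_\delta$ be the set of dominant weights $\chi$ with $\chi+\rho-\delta\in Z$, and let $U_\delta$ be the sum of the corresponding irreducible representations. If $V$ is generic, $\cL_\delta\neq\emptyset$, and all these points $\chi+\rho-\delta$ are interior to $Z$, then $\End_R(M(U_\delta))$ is an NCCR.

Such a module $U_\delta$ lies in an open window. Indeed, for $\chi\in\cL_\delta$ and dominant $\lambda\neq0$ we have $\langle\chi-\delta,\lambda\rangle<\frac12\eta_V(\lambda)-\langle\rho,\lambda\rangle=\frac12\eta(\lambda)$. The other inequalities follow by $W$-invariance and convexity. Hence Theorem~\ref{intro:main} applies to all these NCCRs.

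\section{A McKay formula for connected reductive groups}\label{sec:mckay}
In this section $V$ is generic and unimodular. We prove the following theorem by $p$-adic integration.

\begin{theorem}\label{thm:mckay}
We have $\Est(X)=(uv)^{d+\nu}\Theta(1/uv)$.
\end{theorem}

\subsection{Reduction to a volume}
Choose split models of $G$ and $V$ over $\Z[1/n_0]$. Enlarging $n_0$, we spread out a set of homogeneous generators $f_1,\dots,f_s$ of $R$ of positive degrees, the forms $\omega_V,\omega_G,\omega_X$, and a log resolution of $X$ defined over $\Q$. Let $p$ be a sufficiently large prime, and let $K/\Q_p$ be a finite unramified extension with ring of integers $\cO$ and residue field $\FF_q$. The change of variables formula gives (see \cite[\S~3]{It})
\[\int_{X(\cO)\cap X^\circ(K)}|\omega_X|=q^{-d}\sum_{J}|D_J^\circ(\FF_q)|\prod_{j\in J}\frac{q-1}{q^{a_j+1}-1}.\]
By a theorem of Katz \cite{Ka}, two virtual schemes over $\Z[1/n_0]$ with the same number of points over all finite fields have the same Hodge--Deligne polynomial. After clearing denominators, it therefore suffices to prove, with $t=q^{-1}$, that
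\begin{equation}\label{eq:volume}
\int_{X(\cO)\cap X^\circ(K)}|\omega_X|=t^{-\nu}\Theta(t).
\end{equation}

\subsection{Lattices and the building}
The references for this subsection are \cite{BT} and \cite{Ti}. Let $\breve K$ be the completed maximal unramified extension of $K$, with integers $\breve\cO$ and Frobenius $\sigma$. Let $\cB$ be the extended building of $G(\breve K)$. We identify the apartment of $T$ with $\fa$ so that $\lambda(p)$ acts as translation by $\lambda$.

The hyperplanes on which a root or a non-zero weight of $V$ takes an integer value cut $\fa$ into cells. These are bounded, because the weights span $\fa^*$. Their $G(\breve K)$-translates form a cell decomposition of $\cB$. For $y\in\fa$ put
\[V_y=\bigoplus_\beta p^{\lceil\beta(y)\rceil}V_\beta(\breve\cO).\]
This lattice is preserved by the stabilizer of $y$. So $V_{gy}=gV_y$ defines a lattice for every point of $\cB$, and it depends only on the cell of that point. For $v\in V(\breve K)$ let
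\[C_v=\{y\in\cB\mid v\in V_y\}.\]

\begin{lemma}\label{lem:convex}
Let $v\in V^\circ(\breve K)$. Then $C_v$ is closed, convex and bounded. It is non-empty if and only if $f_j(v)\in\breve\cO$ for all $j$.
\end{lemma}
\begin{proof}
In each apartment $C_v$ is given by linear inequalities, so it is closed and convex. The orbit map $G\to V$ at $v$ is a closed immersion. Hence the set of $g$ for which $g^{-1}v$ lies in a given lattice is bounded, and so is $C_v$.

For $y\in\fa$ put $r_v(y)=\min_i(\val(v_i)-\beta_i(y))$, where the $v_i$ are the coordinates in a weight basis. Extend this to $\cB$ by $r_{gv}(gy)=r_v(y)$. Then $C_v=\{r_v\geq0\}$. Let $y\in\fa$ and $r=r_v(y)$. Let $V'$ be the sum of the weight spaces with $\beta(y)+r\in\Z$, and let $\bar v\in V'(\overline\FF_p)$ have as coordinates the reductions of the $p^{-\beta_i(y)-r}v_i$. Every monomial of $f_j$ has weight zero. Therefore
\begin{equation}\label{eq:val}
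\val f_j(v)\geq r\deg f_j,\quad\text{with equality if } f_j(\bar v)\neq0.
\end{equation}
This proves the ``only if'' part. It also shows that $r_v$ is bounded above, since some $f_j(v)$ is non-zero.

The maximum of $r_v$ on a closed cell is a rational number whose denominator is bounded independently of the cell. So $r_v$ attains a maximum $r$ on $\cB$. After translating $v$, it does so at a point $y\in\fa$. Let $G'$ be generated by $T$ and the root subgroups with $\alpha(y)\in\Z$. The parahoric subgroup at $y$ surjects onto $G'(\overline\FF_p)$, compatibly with the passage from $v$ to $\bar v$.

Suppose that some $G'$-translate of $\bar v$ involves only weights which are negative on a cocharacter $\mu$. Lift the translating element to $g$ in the parahoric subgroup. Then $r_{gv}(y+\epsilon\mu)>r$ for small $\epsilon>0$, which is impossible. Thus $\bar v$ is not $G'$-unstable.

Over $\CC$, a $G$-unstable vector of $V'$ is $G'$-unstable. Indeed, it is an eigenvector of the semisimple element $\exp(2\pi iy)$. This element therefore lies in Kempf's optimal parabolic subgroup \cite{Ke}, and so it commutes with an optimal cocharacter. That cocharacter lies in its connected centralizer, which is $G'$. There are only finitely many pairs $(G',V')$. Hence, for large $p$, the common zeros of the $f_j$ in $V'(\overline\FF_p)$ are $G'$-unstable as well. So some $f_j(\bar v)$ is non-zero. If all $f_j(v)$ are integral, then \eqref{eq:val} gives $r\geq0$.
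\end{proof}

The fibres of $V^\circ\to X^\circ$ over $K$-points need not have $K$-points, so we need inner forms. Fix an alcove for the roots, and let $\Omega\subset\tW$ be its stabilizer. This is an abelian group, isomorphic to $\pi_1(G)$. For a torsion element $b\in\Omega$, choose a representative $\dot b\in G(K)$ and put
\[\sigma_b=\dot b\,\sigma,\qquad V_b=V(\breve K)^{\sigma_b},\qquad J_b=\{g\in G(\breve K)\mid g\sigma_b=\sigma_bg\}.\]
Here $V_b$ is a $K$-form of $V$, and $J_b$ is the group of $K$-points of an inner form of $G$. They carry the measures $|\omega_V|$ and $|\omega_G|$.

If $F$ is a cell in the closed alcove, then its stabilizer in $\tW$ is a finite group $\tW_F=W_F\rtimes\Omega_F$. The group $W_F$ is generated by the $\nu_F$ affine reflections which fix $F$ pointwise. We use the following standard facts.
\begin{enumerate}
\item The classes of the $\dot b$ identify the torsion subgroup of $\Omega$ with $H^1(K,G)$ \cite{Ko97}. Hence each point of $X^\circ(K)$ lifts to $V_b$ for exactly one $b$, and its lifts form one free $J_b$-orbit.
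\item The building of $J_b$ is $\cB^{\sigma_b}$, and it is locally finite. The $J_b$-orbits of $\sigma_b$-stable cells correspond to the $\Omega$-orbits of $b$-stable cells $F$ in the closed alcove. The parahoric subgroup $J_{b,F}$ has index $|\Omega_F|$ in $\Stab_{J_b}(F)$.
\item The reductive quotient $L$ of $J_{b,F}$ has Weyl group $W_F$, with Frobenius acting through $b$. Its order is given by $q^{-\dim L}|L(\FF_q)|=1/\tr_t(b\mid S^{W_F})$ \cite[\S~2.9]{Ca}.
\end{enumerate}

\subsection{The calculation}
The alternating sum below is modelled on the Euler--Poincar\'e functions of Kottwitz \cite{Ko88}.

\begin{proof}[Proof of Theorem~\ref{thm:mckay}]
Let $v\in V_b$ lie over $x\in X^\circ(K)$. If $x\notin X(\cO)$, then $C_v$ is empty. If $x\in X(\cO)$, then $C_v$ is non-empty and its circumcentre is fixed by $\sigma_b$. In that case $C_v^{\sigma_b}$ is a finite contractible complex. Hence
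\[\sum_{F}(-1)^{\dim F^{\sigma_b}}=\begin{cases}1&\text{if }x\in X(\cO),\\0&\text{otherwise,}\end{cases}\]
where $F$ runs over the $\sigma_b$-stable cells with $v\in V_F$. We integrate this identity over $J_b\backslash(V_b\cap V^\circ)$, unfold each of the finitely many orbits of cells, and sum over $b$. The left hand side of \eqref{eq:volume} becomes
\begin{equation}\label{eq:unfolded}
\sum_{F}\frac1{|\Omega_F|}\sum_{b\in\Omega_F}(-1)^{\dim F^b}\,\frac{\vol(V_F\cap V_b)}{\vol(J_{b,F})}.
\end{equation}
Here $F$ runs over the cells of the closed alcove modulo $\Omega$, that is, over the cells of $\fa$ modulo $\tW$.

The lattice $V_F$ has a basis of $\sigma_b$-fixed vectors, so $\vol(V_F\cap V_b)=t^{a(F)}$. The Lie algebra of the parahoric group scheme is the analogous lattice $\fg_F$, and $\sum_\alpha\lceil\alpha(y)\rceil=\nu-\nu_F$ for $y\in F$. By fact (3),
\[\vol(J_{b,F})^{-1}=t^{\nu_F-\nu}\tr_t(b\mid S^{W_F}).\]

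Let $\varepsilon$ be the character $(-1)^{\mathrm{length}}$ of $\tW$. It is trivial on $\Omega$, and $\varepsilon(\lambda w)=\det(w)(-1)^{\langle2\rho,\lambda\rangle}$. The $W_F$-anti-invariants in $S$ form a free $S^{W_F}$-module. Its generator is the product of the linear parts of the $\nu_F$ affine roots which vanish on $F$ and are positive on the alcove, and $b$ fixes this product. Writing $\bar g\in W$ for the image of $g\in\tW$, we get
\[t^{\nu_F}\tr_t(b\mid S^{W_F})=\frac1{|W_F|}\sum_{g\in W_Fb}\frac{\varepsilon(g)}{\det(1-t\bar g)}.\]
Since $F^g=F^b$ for $g\in W_Fb$, the sum \eqref{eq:unfolded} equals
\[t^{-\nu}\sum_{F\bmod\tW}\ \frac1{|\tW_F|}\sum_{g\in\tW_F}\frac{\varepsilon(g)\,(-1)^{\dim F^g}\,t^{a(F)}}{\det(1-t\bar g)}.\]
The $\tW$-orbit of $F$ consists of $|W|/|\tW_F|$ orbits of $\Gamma$. For fixed $w$, the sets $F^g$ with $\bar g=w$, taken modulo $\Gamma$, decompose $(\fa/\Gamma)^w$ into cells. Finally, if $g=\lambda w$ fixes $y$, then $\lambda=y-wy$. So the last expression is $t^{-\nu}\Theta(t)$.
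\end{proof}

\section{A complex attached to a zonotope}\label{sec:complex}
In this section we give a sufficient condition for $\Theta$ to be a polynomial. The proof is by induction on the rank, so we work in a combinatorial setting.

\subsection{The complex}
\begin{definition}
A \textit{datum} consists of a lattice $\Gamma$, a finite group $W\subset GL(\Gamma)$ generated by reflections, a $W$-stable quasi-symmetric multiset of non-zero elements $\beta_i\in\Gamma^\vee$, and a $W$-stable coset $P$ of $\Gamma^\vee$ in $\fa^*$.
\end{definition}

The $\beta_i$ need not span $\fa^*$. We define $a$, $Z$ and $S$ as before. We define $\Theta_P$ by \eqref{eq:theta}, with $\rho$ replaced by any $p\in P$. From now on $p$ denotes a point of $P$ and no longer a prime.

For each line $\ell$ containing some $\beta_i$, choose a primitive vector $u_\ell\in\ell\cap\Gamma^\vee$, and write $\beta_i=n_iu_\ell$ for $\beta_i\in\ell$. Put
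\[m_\ell=\frac12\sum_{\beta_i\in\ell}|n_i|\in\Z,\qquad a_\ell(s)=\sum_{\beta_i\in\ell}\lceil n_is\rceil,\qquad z_0=\frac12\sum_\ell m_\ell u_\ell.\]
Then $Z=\sum_\ell[-\frac{m_\ell}2,\frac{m_\ell}2]\,u_\ell$. The class of $z_0$ modulo $\Gamma^\vee$ does not depend on the signs of the $u_\ell$. Hence
\[\kappa(\lambda)=e^{2\pi i\langle p-z_0,\lambda\rangle}\qquad(p\in P)\]
is a $W$-invariant character of $\Gamma$.

The functions $a_\ell$ are periodic, non-negative and lower semicontinuous. For $y\in\fa$, let $I_y\subseteq S$ be the ideal generated by $\prod_\ell u_\ell^{a_\ell(u_\ell(y))}$. Products of weights of this kind are familiar from the theory of Coulomb branches \cite{BFN,We}. Choose a $\tW$-stable decomposition of $\fa$ into bounded polyhedral cells on which $I_y$ is constant. If $F'$ is a face of $F$, then $I_F\subseteq I_{F'}$. So we have a cellular chain complex
\[\widetilde C_k=\bigoplus_{\dim F=k}I_F\otimes\mathrm{or}(F).\]
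We let $\lambda w\in\tW$ act on it by its action on cells and the action of $w$ on $S$, multiplied by $\kappa(\lambda)\det(w)$. Let $C$ be the complex of $\tW$-coinvariants. It consists of finitely generated graded free $S^W$-modules, in degrees $0,\dots,\dim\fa$.

In each internal degree, the duals of the spaces $I_F$ form a constructible sheaf on $\fa/\Gamma$. The dual of $H_*(C)$ is the $\det$-isotypic part of the cohomology of this sheaf, twisted by the rank one local system given by $\kappa$. In particular, $H_*(C)$ does not depend on the choice of cells.

\begin{lemma}\label{lem:euler}
The alternating sum of the Hilbert series of the $C_k$ is $\Theta_P(t)$.
\end{lemma}
\begin{proof}
The ideal $I_y$ is generated by $e_y=\prod_i\beta_i^{\lceil\beta_i(y)\rceil}$. We have $we_y=e_{wy}$ and $e_{y+\lambda}=c(\lambda)e_y$, where
\[c(\lambda)=\prod_\ell\Big(\prod_{\beta_i\in\ell}n_i^{\,n_i}\Big)^{u_\ell(\lambda)}\]
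is a rational number of sign $(-1)^{\langle2z_0,\lambda\rangle}$.

Suppose that $g=\lambda w$ preserves a cell $F$, and let $y\in F^g$. Then $we_y=c(\lambda)^{-1}e_y$. As $w$ has finite order, $c(\lambda)=(-1)^{\langle2z_0,\lambda\rangle}$. Also $g$ acts on $\mathrm{or}(F)$ by $(-1)^{\dim F-\dim F^g}$. Hence $F$ contributes
\[(-1)^{\dim F^g}\det(w)\,e^{2\pi i\langle p,\,y-wy\rangle}\,\frac{t^{a(y)}}{\det(1-tw)}\]
to the alternating trace of $w$ on the $\Gamma$-coinvariants. Now average over $W$.
\end{proof}

\subsection{The value at $t=1$}
Fix a $W$-invariant inner product. For $p\in P\cap Z$, let $A_p\subseteq\fa$ be the annihilator of the directions of the smallest face of $Z$ containing $p$. Thus $A_p=0$ exactly when $p$ is an interior point of $Z$ in $\fa^*$.

\begin{definition}
A point $p\in P\cap Z$ is \textit{essential} if no reflection in $W$ fixes both $p$ and every element of $A_p$. It is an \textit{essential boundary point} if moreover $A_p\neq0$.
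\end{definition}

\begin{lemma}\label{lem:limit}
If there are no essential boundary points, then $|W|\lim_{t\to1}\Theta_P(t)$ is the number of essential points.
\end{lemma}
\begin{proof}
Fix $w\in W$ and let $k=\dim\fa^w$. We compute the limit of the term of $w$ in three steps.

First, let $Y$ be a component of the group $(\fa/\Gamma)^w$. Write $t^{a_\ell}=1+g_\ell$, so that $g_\ell$ is divisible by $1-t$, and expand
\[t^{a(y)}=\sum_{B}\prod_{\ell\in B}g_\ell(u_\ell(y))\]
over all sets $B$ of lines. If the restrictions of the $u_\ell$, $\ell\in B$, do not span $(\fa^w)^*$, then the term of $B$ is invariant under a circle acting freely on $Y$, and its integral is zero. If they form a basis, then $Y\to(\R/\Z)^B$ is a covering of degree $|\det(u_\ell|_{\Gamma^w})|$. The function $\lceil ns\rceil$ has $|n|$ jumps in each period, and at each jump its value is $\frac12$ below the mean of the two one-sided limits. Hence $\int_{\R/\Z}a_\ell\,d\chi=-m_\ell$, and $\int g_\ell\,d\chi\equiv m_\ell(1-t)$ modulo $(1-t)^2$. We obtain
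\[\int_Yt^{a}\,d\chi\equiv(1-t)^k\sum_{|B|=k}|\det(u_\ell|_{\Gamma^w})_{\ell\in B}|\prod_{\ell\in B}m_\ell\pmod{(1-t)^{k+1}}.\]
The sum on the right is the volume $v_w$ of the image of $Z$ in $(\fa^w)^*$, with respect to the lattice dual to $\Gamma^w$.

Second, we add up the components. The factor $e^{2\pi i\langle p,y-wy\rangle}$ is the character $(1-w^{-1})p$ of $(\fa/\Gamma)^w$. It is constant on components. It is trivial if and only if $(1-w^{-1})p\in(1-w^{-1})\Gamma^\vee$, that is, if and only if $P^w\neq\emptyset$. So the limit is zero if $P^w=\emptyset$.

Suppose $P^w\neq\emptyset$, and let $\Gamma_1$ be the saturation of $(1-w)\Gamma^\vee$ in $\Gamma^\vee$. The number of components is $[\Gamma_1:(1-w)\Gamma^\vee]$. The limit of $\det(1-tw)/(1-t)^k$ is
\[[\Gamma_1:(1-w)\Gamma_1]=[\Gamma_1:(1-w)\Gamma^\vee]\cdot j,\qquad j=[\Gamma^\vee:(\Gamma^\vee)^w\oplus\Gamma_1].\]
Restriction to $\fa^w$ maps $Z^w$ onto the image of $Z$, and maps $(\Gamma^\vee)^w$ onto a sublattice of index $j$. Hence the term of $w$ tends to $\det(w)v_w/j=\det(w)\vol(Z^w)$, where the volume is taken with respect to $(\Gamma^\vee)^w$.

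Third, $Z^w$ is the image of $Z$ under averaging over the powers of $w$. Each $w$-orbit of lines contributes either a point or a segment with edge vector $m_\ell(u_\ell+wu_\ell+\cdots)\in(\Gamma^\vee)^w$. So $Z^w$ is a translate of a lattice zonotope. It is tiled by translates of lattice parallelepipeds, and therefore its lattice translates cover almost every point of $(\fa^*)^w$ exactly $\vol(Z^w)$ times. It follows that
\[\vol(Z^w)=\sum_{p\in P^w\cap Z}\theta_w(p),\]
where $\theta_w(p)$ is the solid angle of $Z^w$ at $p$ in $(\fa^*)^w$.

Putting the three steps together,
\[|W|\lim_{t\to1}\Theta_P(t)=\sum_{p\in P\cap Z}\ \sum_{w\in W_p}\det(w)\,\theta_w(p).\]
The tangent cone of $Z$ at $p$ is the preimage of a cone in $A_p^*$. So $\theta_w(p)$ depends only on the action of $w$ on $A_p$. If a reflection $s$ fixes $p$ and $A_p$, then the terms of $w$ and $sw$ cancel. Thus only essential points contribute. By hypothesis they are interior and have trivial stabilizer, so each contributes $1$.
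\end{proof}

\subsection{Finiteness of the homology}
\begin{prop}\label{prop:finite}
Assume that a datum has no essential boundary points. Then $H_k(C)=0$ for $k>0$, and $|W|\dim H_0(C)$ is the number of essential points. In particular, $\Theta_P(t)$ is a polynomial with non-negative integer coefficients.
\end{prop}
\begin{proof}
We use induction on the rank of $\Gamma$, the case of rank zero being clear. It suffices to show that $H_*(C)$ is supported at the origin of $\Spec S^W$. Indeed, the length of $C$ is the depth of $S^W$, so the acyclicity lemma \cite{PS} then gives $H_k(C)=0$ for $k>0$. The other assertions follow from Lemmas~\ref{lem:euler} and~\ref{lem:limit}.

Let $0\neq\xi\in\fa\otimes\CC$. Its stabilizer $W'$ is generated by reflections. Let $B\subseteq\fa$ be the intersection of the mirrors and of the hyperplanes $\ker u_\ell$ whose complexifications contain $\xi$. It is a non-zero rational subspace, fixed pointwise by $W'$. The lines vanishing at $\xi$ are those contained in $B^\perp$. Put $z_0'=\frac12\sum_{\ell\subset B^\perp}m_\ell u_\ell$.

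Consider the datum formed by $\Gamma$, $W'$, the $\beta_i$ in $B^\perp$, and $P'=P-z_0+z_0'$. Its character is again $\kappa$. Let $C'$ be its complex. The other $u_\ell$ are units at $\xi$, so $C$ and $C'$ have the same completion at the image of $\xi$. We show that $C'$ is acyclic.

Put $\Gamma''=\Gamma/(\Gamma\cap B)$. The ideals defining $C'$ are constant along the fibres of the principal torus bundle
\[\fa/\Gamma\longrightarrow(\fa/B)/\Gamma''.\]
If $\kappa$ is non-trivial on $\Gamma\cap B$, then the fibres have no twisted cohomology, and $C'$ is acyclic.

Otherwise $P''=P'\cap B^\perp$ is non-empty. Then $\Gamma''$, $W'$, the $\beta_i$ in $B^\perp$, and $P''$ form a datum of smaller rank, with complex $C''$ and zonotope $Z''$. The group $W'$ acts trivially on the homology of the fibre. Also $S$ is a polynomial ring over $\Sym(B^\perp\otimes\CC)$ in $W'$-invariant variables. By the Leray spectral sequence, $C'$ is acyclic if $C''$ is. By induction, it remains to see that the smaller datum has no essential points at all.

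Choose a general $\lambda\in B$. The face of $Z$ on which $\lambda$ is maximal is $c+Z''$, where
\[c=\frac12\sum_{\ell\not\subset B^\perp}\sgn(u_\ell(\lambda))\,m_\ell u_\ell.\]
The point $c$ is fixed by $W'$, and $c\equiv z_0-z_0'$ modulo $\Gamma^\vee$. Let $p''\in P''\cap Z''$. Then $p=c+p''$ lies in $P\cap Z$, and $A_p$ is the preimage of $A_{p''}\subseteq\fa/B$. In particular $A_p\supseteq B\neq0$. By hypothesis, some reflection fixes $p$ and $A_p$. It fixes $B$, so it lies in $W'$. It therefore fixes $p''$ and $A_{p''}$, and $p''$ is not essential.
\end{proof}

\section{Boundary points and closed orbits}\label{sec:boundary}
In this section we show that an NCCR as in Theorem~\ref{intro:main} rules out essential boundary points.

\subsection{Stabilizers of closed orbits}
Let $H$ be a reductive group with a fixed maximal torus, and let $E$ be a quasi-symmetric representation. For a rational subspace $A$ of the real cocharacter space, let $T_A$ be the corresponding subtorus. Put
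\[\eta^A=\eta_{E^{T_A}}-\eta_{\fh^{T_A}}.\]

\begin{lemma}\label{lem:stable}
If $\eta^A(\mu)>0$ for all $\mu\notin A$, then there is a point of $E$ with closed orbit whose stabilizer has $T_A$ as a maximal torus.
\end{lemma}
\begin{proof}
First let $A=0$, and suppose that $E$ has no stable point. By the Hilbert--Mumford criterion, $H\cdot E^{\leq0}$ is dense in $E$ for the grading defined by some cocharacter $\mu\neq0$. By generic smoothness, $\fh v+E^{\leq0}=E$ for some $v\in E^{\leq0}$. Since $\fh^{<k}v\subseteq E^{<k}$, the map $\fh/\fh^{<k}\to E/E^{<k}$ is surjective for every $k\geq1$. Summing dimensions over $k$ gives $\eta_\fh(\mu)\geq\eta_E(\mu)$, a contradiction.

In general, let $L$ be the centralizer of $T_A$. By the first case, there is a point $v\in E^{T_A}$ which is stable for $L/T_A$. Then $T_A$ is a maximal torus of $H_v$. Luna's criterion \cite{Lu75} says that $Hv$ is closed if and only if $Lv$ is closed, and this finishes the proof.
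\end{proof}

\begin{lemma}\label{lem:rankone}
Assume that $H$ has positive rank and that $\eta^0(\mu)>0$ for all $\mu\neq0$. Then some point of $E$ with closed orbit has a stabilizer of rank one.
\end{lemma}
\begin{proof}
The linear forms $\chi$ with $\chi\leq\eta^0$ form a polytope which contains $0$ in its interior. Take $\chi$ in the relative interior of a facet. Then $f=\eta^0-\chi$ is non-negative, and it vanishes exactly on the normal ray $\R_{\geq0}\lambda$ of that facet. For $\mu\notin\R\lambda$ and small $\epsilon>0$ we get
\[0<f(\lambda+\epsilon\mu)+f(\lambda-\epsilon\mu)=\epsilon\Big(\sum_{\gamma(\lambda)=0}|\gamma(\mu)|-\sum_{\alpha(\lambda)=0}|\alpha(\mu)|\Big),\]
where $\gamma$ runs over the weights of $E$ and $\alpha$ over the roots. So the weights vanishing on $\lambda$ span $\lambda^\perp$, and the line $\R\lambda$ is rational. The right hand side is $2\epsilon\,\eta^{\R\lambda}(\mu)$, so Lemma~\ref{lem:stable} applies to $A=\R\lambda$.
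\end{proof}

We also use Luna's slice theorem \cite{Lu73}. Let $v\in V$ have closed orbit and stabilizer $H$, and let $E$ be an $H$-stable complement to $\fg v$. Then $E/\!\!/H\to V/\!\!/G$ is \'etale near the origin, and there $G\times^HE$ is the pull-back of $V$. By scaling in $E$, every stabilizer of a closed orbit in $E$ is the stabilizer of a closed orbit in $V$, and $E$ is generic if $V$ is. As $V\cong E\oplus\fg/\fh$, the slice $E$ is quasi-symmetric if $V$ is. For the same reason, $\eta_E-\eta_\fh=\eta$ on the cocharacters of $H$.

\subsection{The obstruction in rank one}
\textit{For the rest of this section, $V$ is generic and quasi-symmetric, $U$ lies in an open window with centre $\delta$, and $\End_R(M(U))$ is an NCCR.} Note that the window condition implies $\eta(\mu)>0$ for all $\mu\neq0$.

\begin{lemma}\label{lem:parity}
Let $\lambda\in\Gamma$ be primitive. Suppose that $\lambda(\mathbb G_m)$ is a maximal torus of the stabilizer $H$ of a point with closed orbit. Then $\langle\delta,\lambda\rangle+\frac12\eta(\lambda)$ is not an integer.
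\end{lemma}
\begin{proof}
Suppose that $k=\langle\delta,\lambda\rangle+\frac12\eta(\lambda)$ is an integer. All weights in this proof are taken with respect to $\lambda$. The weights of $U$ lie in the open interval $(k-\eta(\lambda),k)$.

The identity component $H^0$ is $\mathbb G_m$, $SL_2$ or $PGL_2$. If some element of $H$ conjugates $\lambda$ to $-\lambda$, then $\langle\delta,\lambda\rangle=0$, so $k>0$ and the interval is symmetric. Let $U_k$ be the irreducible representation of $H^0$ of highest weight $k$, and let $U'=\Ind_{H^0}^HU_k$. In all cases the weights of $U'$ lie in $[k-\eta(\lambda),k]$. Hence every weight $j$ of $\Hom(U,U')$ satisfies
\[|j|+\eta_\fh(\lambda)<\eta(\lambda)+\eta_\fh(\lambda)=\eta_E(\lambda),\]
where $E$ is the slice.

In rank one, this is the condition of Theorem~\ref{thm:covariants}(2) for $H^0$. Taking invariants under the finite group $H/H^0$, we see that $(\Hom(U,U')\otimes\CC[E])^H$ is MCM over $\CC[E]^H$. By Theorem~\ref{thm:covariants}(1), it is the module of homomorphisms between the modules of covariants $M_E(U)$ and $M_E(U')$ on the slice.

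Now complete $\CC[E]^H$ at the origin. By the slice theorem, $\End(M_E(U))$ becomes an NCCR. By Lemma~\ref{lem:maximal}, the identity of $M_E(U')$ factors through a sum of copies of $M_E(U)$. The two maps are given by covariants, which we may evaluate at $0\in E$. Thus $U'$ is a direct summand of a sum of copies of $U$, as an $H$-module. But $k$ is a weight of $U'$ and not of $U$.
\end{proof}

\subsection{Proof of the main theorem}
Consider the datum given by $\Gamma$, $W$, the non-zero weights of $V$, and $P=\Gamma^\vee+\rho-\delta$.

\begin{prop}\label{prop:noboundary}
This datum has no essential boundary points.
\end{prop}
\begin{proof}
Suppose that $p$ is one, and put $A=A_p\neq0$. Let $L$ be the centralizer of $T_A$, with Weyl group $W_L$. The smallest face containing $p$ has the form $c+Z_A$, where $Z_A$ is the zonotope of $V^{T_A}$, and $Z_A$ spans $A^\perp$. The centre $c$ is fixed by $W_L$, and $p'=p-c$ lies in the relative interior of $Z_A$. Since $p$ is essential, $\langle p',\alpha^\vee\rangle=\langle p,\alpha^\vee\rangle$ is a non-zero integer for every root $\alpha$ of $L$.

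Choose the positive roots of $L$ so that $p'-\rho_L$ is dominant, and let $w_0\in W_L$ be the longest element. For $L$-dominant $\mu\notin A$ we have
\[\eta_{V^{T_A}}(\mu)>\langle p'-w_0p',\mu\rangle\geq\langle2\rho_L,\mu\rangle=\eta_{\fg^{T_A}}(\mu).\]
By $W_L$-invariance, $\eta^A(\mu)>0$ for all $\mu\notin A$. Lemma~\ref{lem:stable} gives a closed orbit whose stabilizer has maximal torus $T_A$. Lemma~\ref{lem:rankone} applies to its slice, because $\eta$ is positive. So there is a primitive $\lambda\in\Gamma\cap A$ as in Lemma~\ref{lem:parity}.

Modulo $\Z$ we have $\langle p,\lambda\rangle=\langle c,\lambda\rangle\equiv\frac12\eta_V(\lambda)$. Since $p\in P$, we also have $\langle p,\lambda\rangle\equiv\frac12\eta_\fg(\lambda)-\langle\delta,\lambda\rangle$. Hence $\langle\delta,\lambda\rangle+\frac12\eta(\lambda)\in\Z$, which contradicts Lemma~\ref{lem:parity}.
\end{proof}

\begin{theorem}\label{thm:main}
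Notation as above, $H_0(C)$ is finite dimensional, and
\[\Est(V/\!\!/G)=\sum_j\dim H_0(C)_j\cdot(uv)^{d+\nu-j}.\]
This is a polynomial in $uv$ with non-negative integer coefficients.
\end{theorem}
\begin{proof}
As $\delta$ is $W$-invariant, $\langle\delta,y-wy\rangle=0$ for all $y$ and $w$. Hence $\Theta_P=\Theta$. The formula follows from Theorem~\ref{thm:mckay}, Lemma~\ref{lem:euler}, and Propositions~\ref{prop:finite} and~\ref{prop:noboundary}. No negative power of $uv$ occurs, because $\Est$ is regular at $u=v=0$ by Definition~\ref{def:stringy}.
\end{proof}

\section{Examples}\label{sec:examples}
Here we illustrate the two theorems. We write $q=uv$ and $t=q^{-1}$.

\subsection{Pfaffian varieties}
Let $G=Sp_{2k}$ and $V=(\CC^{2k})^{\oplus n}$, with $n>2k$ odd. Then $X$ is the variety of skew-symmetric $n\times n$ matrices of rank at most $2k$. The zonotope is the cube $[-\frac n2,\frac n2]^k$, and $P=\Z^k$ misses its boundary.

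We use unit cubes as cells. The complex of $\Gamma$-coinvariants is then the Koszul complex on $x_1^n,\dots,x_k^n$. So $H_0(C)$ is the $k$-th exterior power of the span of $x,x^3,\dots,x^{n-2}$. Since $\nu=k^2$, we get a Gaussian binomial coefficient:
\[\Est(X)=q^d\,\binom{(n-1)/2}{k}_{t^2}.\]
This is the affine form of the calculation in \cite{BL}.

\subsection{Binary forms}
Let $G=SL_2$, and let $V$ be any generic representation. Let $2m$ be the dimension of the subspace on which $-1$ acts non-trivially. The non-trivial element of $W$ fixes the points $0$ and $\frac12$ of $\R/\Z$, and $a(\frac12)=m$. Theorem~\ref{thm:mckay} gives
\[\Est(X)=\frac{q^{d+1}}2\left(\frac{\int_{\R/\Z}t^{a}\,d\chi}{1-t}-\frac{1+t^m}{1+t}\right).\]The first fraction is always a polynomial. So $\Est(X)$ is a polynomial if and only if $m$ is odd. This is also the condition for the endpoints of $Z$ not to be weights.

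\begin{example}
For binary quintics, $m=3$ and $d=3$. The function $a$ is $0$ at the origin, $2$ at the six points of order $3$ or $5$, and $3$ on the seven remaining intervals. Hence $\int t^a\,d\chi=1+6t^2-7t^3$, and $\Est(X)=q^3+3q^2$. The NCCR is given by the covariants of orders $0,1,2,3$.
\end{example}

\subsection{Exceptional groups}
Let $G$ be of type $G_2$, $F_4$ or $E_8$, with Coxeter number $h$. The elements of $W$ having a primitive $h$-th root of unity as an eigenvalue are the Coxeter elements. They are all conjugate and satisfy $\det(1-w)=1$, so $(\fa/\Gamma)^w=\{0\}$. Their terms in \eqref{eq:theta} are therefore all equal to $\det(w)/\det(1-tw)$, and no other term can cancel the pole.

It follows that $\Est(V/\!\!/G)$ is not a polynomial for any generic representation $V$ of these groups. In particular, none of these quotients has a crepant resolution.

\end{document}
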